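\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\G{{\rm G}}\def\J{{\rm J}}\def\K{{\rm K}}\def\M{{\rm M}}
\def\P{{\rm P}}\def\U{{\rm U}}\def\Z{{\rm Z}}
\def\bU{\overline{\rm U}}\def\bV{\overline V}
\def\ZZ{\mathbf Z}\def\CC{\mathbf C}\def\QQ{\mathbf Q}\def\RR{\mathbf R}
\def\oo{\mathfrak o}\def\pp{\mathfrak p}
\def\e{\varepsilon}\def\vphi{\varphi}\def\Mm{\mathscr M}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}\DeclareMathOperator{\Nrd}{Nrd}
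\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}

\title[Depth zero $L$-packets]{Depth zero $L$-packets for classical groups: residual characteristic two and quaternionic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Langlands parameter of every depth zero irreducible cuspidal representation of a classical group over a nonarchimedean local field, with no ambiguity by unramified characters. The field is arbitrary, and the group may be wildly ramified or quaternionic. For symplectic, orthogonal and unitary groups over finite extensions of~$\QQ_2$ we also find the position of each such representation in its $L$-packet. For quaternionic groups we find which parameters occur, and how often. This extends and sharpens a theorem of Lust--Stevens.
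\end{abstract}

\maketitle

\section{Introduction}

The local Langlands correspondence for $p$-adic classical groups~\cite{Ar,Mok,KMSW} comes from the trace formula, while their cuspidal representations are built by compact induction. It is a basic problem to compare the two descriptions. The first case is depth zero, where the inducing data are representations of finite reductive groups.

Here there are explicit parametrizations of the regular representations~\cite{DR}, of the unipotent ones~\cite{FOS} and, depending on certain choices, of much larger classes~\cite{Fu,Mi}. To recognize a parameter as the right one, however, one needs an invariant such as the reducibility points of parabolic induction. These were found for generic representations by Savin~\cite{Sa}, and for regular representations of inner forms of~$\mathrm{GSp}_4$ by Lust~\cite{Lu}. Lust--Stevens~\cite{LS} treated all depth zero cuspidal representations of symplectic, orthogonal and unitary groups in odd residual characteristic. They obtained the reducibility points up to an unramified twist, and hence the cuspidal members of a union of one, two or four $L$-packets. Blondel--Henniart--Stevens extended this to positive depth for symplectic groups~\cite{BHS1}, and removed the twist for simple cuspidal representations~\cite{BHS2}, still in odd residual characteristic. See also~\cite{GZ} for gamma factors of some depth zero representations, and~\cite{SY} for types of quaternionic groups.

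In this paper we remove from the theorem of~\cite{LS} the unramified twist, the hypothesis on the field, and the restriction to forms over a commutative field. Two new phenomena appear. In residual characteristic two, the parameter of a depth zero representation need not be tame. For quaternionic groups, the Jordan blocks of a cuspidal representation can have gaps.

\medskip

To state the results, let~$F_0$ be any nonarchimedean local field, of residual characteristic~$p$. Let~$D$ be~$F_0$, a separable quadratic extension of~$F_0$, or the quaternion division algebra over~$F_0$, and let~$F$ be its centre. Let~$\G$ be the classical group attached to a $D$-space~$V$, and~$\G^\circ$ its identity component. We regard parameters as $N$-dimensional representations of~$W_F\times\SL_2(\CC)$, through the standard representation of the dual group. When the dual group is orthogonal, their determinant is a fixed character~$\chi_V$.

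We call~$\G$ \emph{exceptional} if~$p=2$, the dual group is orthogonal and~$\chi_V$ is ramified. A parameter is \emph{almost tame} if it is tame or, for exceptional~$\G$, if it is the sum of a tame representation and a character.

For cuspidal representations~$\pi$ of~$\G$ and~$\rho$ of~$\GL_n(D)$, with~$\rho$ self-dual, let~$s_\pi(\rho)\ge0$ be the reducibility point of the representation induced from~$\rho|\Nrd|^s\otimes\pi$. It can be read from the Plancherel measure~$\mu(s,\rho\otimes\pi)$, for which Langlands predicted a formula in terms of the parameter of~$\pi$ (see Section~\ref{S.red}).

\begin{mainthm}\label{A}
Let~$\pi$ be a depth zero irreducible cuspidal representation of~$\G$.
\begin{enumerate}
\item For every self-dual~$\rho$ of depth zero, the number~$s_\pi(\rho)$ is given exactly, in terms of the data inducing~$\pi$, by Theorem~\ref{thm:points}.
\item These numbers define an explicit almost tame parameter~$\vphi_\pi$. It is the unique bounded parameter for which Langlands' formula gives the zeros and poles of~$\mu(s,\rho\otimes\pi)$ for all cuspidal~$\rho$, of any depth.
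\item If~$F_0$ is $p$-adic and~$D=F$, then~$\vphi_\pi$ is the parameter of~$\pi$ in the endoscopic classification. If~$F_0$ has characteristic~$p$, then the semisimplification of~$\vphi_\pi$ is the Genestier--Lafforgue parameter of~$\pi$.
\end{enumerate}
\end{mainthm}

In particular, when~$D=F$, the identity $\sum_\rho\lfloor s_\pi(\rho)^2\rfloor n_\rho=N$ of~\cite{LS}, where~$\rho$ runs over the self-dual cuspidal representations of all~$\GL_{n_\rho}(F)$, holds over every local field. For exceptional~$\G$, the depth zero~$\rho$ contribute only~$N-1$.

\begin{mainthm}\label{B}
Suppose that~$F_0$ is a finite extension of~$\QQ_2$ and that~$D=F$. An irreducible cuspidal representation of~$\G^\circ$ has depth zero if and only if its parameter is almost tame. In that case, the character of the component group attached to it is given by the explicit rule of Proposition~\ref{prop:label}.
\end{mainthm}

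Write~$\st_k$ for the $k$-dimensional irreducible representation of~$\SL_2(\CC)$.

\begin{mainthm}\label{C}
Suppose that~$D$ is a quaternion algebra. The parameters~$\vphi_\pi$ are exactly the almost tame multiplicity-free sums $\vphi=\bigoplus\phi\otimes\st_k$ of dimension~$N$ and determinant~$\chi_V$, with each~$\phi$ irreducible and self-dual, in which the integers~$k$ attached to each~$\phi$ form an initial segment of
\begin{itemize}
\item $1,5,9,\dots$ or of~$3,7,11,\dots$, if~$\dim\phi=1$;
\item $1,3,5,\dots$, if~$\dim\phi>1$ and~$\phi$ is orthogonal;
\item $2,4,6,\dots$, if~$\phi$ is symplectic.
\end{itemize}
Such a~$\vphi$ comes from exactly~$2^e$ depth zero irreducible cuspidal representations of~$\G$, where~$e$ is the number of~$\phi$ of the second kind occurring in it.
\end{mainthm}

The progressions of step four are those in Lusztig's list of cuspidal local systems on spin groups~\cite{Lic}, as the conjecture of~\cite{AMS} would suggest.

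These results have limits. We do not determine the representations of the component groups for odd~$p$, in positive characteristic, or for quaternionic groups. When the dual group is~$\SO_N(\CC)$ with~$N$ even, parameters are taken up to~$\mathrm O_N(\CC)$-conjugacy, as in~\cite{Ar}. For $p$-adic quaternionic groups, it is Theorem~\ref{A}(ii) which identifies the parameter; we prove no character identities.

\medskip

Instead of using covers, we compute the intertwining operator directly, starting from a matrix identity of the kind used by Goldberg--Shahidi~\cite{GS}. It becomes a periodic series of finite sums (Section~\ref{S.finite}). The absolute values of these sums come from Lusztig's results, as in~\cite{KM,LS}. That their signs decide the unramified twist is the principle of~\cite{BHS2}, in another form. We find the signs by an elementary congruence (Section~\ref{S.par}). Representations~$\rho$ of positive depth are handled by a known global argument (Section~\ref{S.red}). Theorem~\ref{A} is proved in Section~\ref{S.syn}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{S.pack}. The endoscopic results that we quote in characteristic zero rest on~\cite{AGIKMS} and on the weighted fundamental lemma, for which see~\cite{HD}.

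\section{Notation and background}\label{S.not}

Let~$a\mapsto\bar a$ be the standard involution of~$D$ over~$F_0$. We write~$\val$ for the valuation of~$D$ with image~$\ZZ$, and~$\oo,\pp,\varpi,k_D$ for its ring of integers, maximal ideal, a uniformizer and the residue field. The residue fields of~$F,F_0$ are~$k_F,k_0$, and we put~$q=|k_F|$, $q_0=|k_0|$, $q_D=|k_D|$. Let~$\omega$ be the unramified quadratic character of~$F^\times$. For a matrix~$g$ over~$D$, put~$g^*=\bar g^{\rm T}$ and, if it is invertible, $\nu(g)=|\Nrd g|_F$.

To include characteristic two we use pseudo-quadratic forms. Let~$\e=\pm1$ and~$\Lambda\subset D$ be as in the table below, whose last two columns are explained later. Let~$V$ be a right $D$-space with a sesquilinear form~$\beta$, conjugate-linear in the first variable, and put $h(v,v')=\beta(v,v')+\e\overline{\beta(v',v)}$. The group~$\G$ consists of the automorphisms preserving both~$h$ and the map~$v\mapsto\beta(v,v)+\Lambda$.

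\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
type&$D$&$\e$&$\Lambda$&$N$&$\bV_0$&$\bV_1$\\\hline
S&$F_0$&$-1$&$F$&$\dim V+1$&symplectic&symplectic\\
O&$F_0$&$1$&$0$&$2\lfloor\dim V/2\rfloor$&quadratic&quadratic\\
U, unramified&$F$&$-1$&$F_0$&$\dim V$&hermitian&hermitian\\
U, ramified&$F$&$-1$&$F_0$&$\dim V$&symplectic&quadratic\\
QS&quat.&$1$&$\ker\mathrm{Trd}$&$2\dim V+1$&hermitian&symplectic\\
QO&quat.&$-1$&$F$&$2\dim V$&hermitian&quadratic\\\hline
\end{tabular}
\end{center}

We assume~$h$ nondegenerate, except that an odd-dimensional quadratic space in characteristic two has an anisotropic line as radical. Only in type~O can~$\G$ differ from~$\G^\circ$; in that type we exclude the zero space and the hyperbolic plane. The \emph{sign of}~$\G$ is the sign of its (conjugate-)self-dual parameters. It is~$-1$ in type~O of odd dimension,~$(-1)^{N-1}$ in type~U, and~$+1$ otherwise. The character~$\chi_V$ is trivial in types~S and~QS. It is the discriminant character in type~QO and in type~O of even dimension.

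For~$n\ge1$, equip $V_n=D^n\oplus V\oplus D^n$ with the form whose value on~$(a,v,b)$ and~$(a',v',b')$ is $b^*a'+\beta(v,v')$, and let~$\G_n$ be its group. The stabilizer of the first summand is a parabolic subgroup~$\P=\M\U$, with~$\M=\GL_n(D)\times\G$. We put
\begin{align*}
m(g,\gamma)(a,v,b)&=(ga,\gamma v,g^{*-1}b),\qquad w(a,v,b)=(b,v,\e a),\\
u(x,y)(a,v,b)&=(a-x^*v+yb,\ v+xb,\ b).
\end{align*}
Here~$x:D^n\to V$ is linear,~$x^*$ is defined by~$b^*x^*v=h(xb,v)$, and~$y$ is an~$n\times n$ matrix. Write~$x_i$ for the image under~$x$ of the $i$th basis vector. Then~$\U$ consists of the~$u(x,y)$ with
\begin{equation}\label{eq:U}
y+\e y^*+x^*x=0,\qquad y_{ii}+\beta(x_i,x_i)\in\Lambda\quad(1\le i\le n).
\end{equation}
Put~$\bar u(x,y)=w^{-1}u(x,y)w$ and~$\bU=w^{-1}\U w$. The element~$w^{-1}u(x,y)$ lies in~$\P\bU$ if and only if~$y$ is invertible. In that case, applying both sides to~$(a,v,b)$ and using~\eqref{eq:U} gives
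\begin{equation}\label{eq:bruhat}
w^{-1}u(x,y)=u(xy^{-1},\e y^{-1})\ m(y^{*-1},1+xy^{-1}x^*)\ \bar u(xy^{*-1},\e y^{-1}).
\end{equation}

\medskip

We next recall the parahoric subgroups. By~\cite[\S10.1]{BT1} and~\cite{BT2}, in every residual characteristic, the building of~$\G^\circ$ is the set of additive norms~$\alpha$ on~$V$ which are maximal subject to
\begin{equation}\label{eq:norm}
\alpha(v)+\alpha(v')\le\val h(v,v'),\qquad 2\alpha(v)\le\sup\val(\beta(v,v)+\Lambda).
\end{equation}
Suppose that~$\alpha$ takes values in~$\frac12\ZZ$, as every vertex does. Let $\J\supset\J^\circ\supset\J^1$ be its stabilizer in~$\G$, the parahoric subgroup and its pro-unipotent radical. For~$j\in\ZZ$ put
\[
\bV_j=\{\alpha\ge-j/2\}/\{\alpha>-j/2\},\qquad d_j=\dim_{k_D}\bV_j .
\]
Then~$d_{j+2}=d_j$ and~$d_0+d_1=\dim V$. The induced forms make~$\bV_j$ symplectic, quadratic or hermitian, according as the image of~$\Lambda\cap\pp^j$ in~$\pp^j/\pp^{j+1}$ is everything, zero or neither. This gives the last two columns of the table.

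The reductive quotient~$\J^\circ/\J^1$ is the product of the identity components of the isometry groups of~$\bV_0$ and~$\bV_1$, and~$\J$ maps onto the product of the full isometry groups. In the quaternionic types,~$(\J:\J^\circ)=2$ if~$\bV_1$ is quadratic and non-zero, and~$\J=\J^\circ$ otherwise. For odd~$p$ this is the familiar description, and~$\J/\J^1$ is the product of the full isometry groups. To see that the description persists for~$p=2$, one uses~\cite[3.5]{Ti}. It computes the root datum of the reductive quotient from the cocharacter lattice and the local index of~$\G^\circ$, and the list of local indices~\cite[\S4]{Ti} does not depend on~$p$.

For~$j\in\RR$, extend~$\alpha$ to~$V_n$ by
\[
\alpha_j(a,v,b)=\min(\val a-j/2,\ \alpha(v),\ \val b+j/2).
\]
For~$j\in\ZZ$ this adds~$n$ hyperbolic planes to~$\bV_j$ and leaves~$\bV_{j+1}$ unchanged. The parahoric subgroup~$\K_j$ of~$\alpha_j$ meets~$\M$ in~$\GL_n(\oo)\times\J^\circ$. It meets~$\U$ and~$\bU$ in~$\U_j$ and~$\bU_{-j}$, where
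\[
\U_j=\{u(x,y):\alpha(x_i)\ge j/2,\ \val y_{il}\ge j\},\qquad\bU_j=w^{-1}\U_jw .
\]
Its pro-unipotent radical meets~$\U$ in~$\U_{j+1}$. Let~$\Z_j\subset\U_j$ be the subgroup where~$x=0$. By~\eqref{eq:U} and~\eqref{eq:norm}, any~$x$ with all~$\alpha(x_i)\ge j/2$ occurs in~$\U_j$, with~$y$ upper triangular. So reduction of~$x$ gives an exact sequence
\begin{equation}\label{eq:exact}
1\to\Z_j/\Z_{j+1}\to\U_j/\U_{j+1}\to(\bV_{-j})^n\to0 .
\end{equation}

\section{Depth zero cuspidal representations}\label{S.cusp}

Let~$\bV$ be a hermitian, symplectic or quadratic space over~$k_D$, other than the quadratic hyperbolic plane. Let~$\tau$ be an irreducible cuspidal representation of the identity component of its isometry group. The Lusztig series of~$\tau$ has a characteristic polynomial~$\prod_QQ^{a_Q}$, from which we omit one factor~$X-1$ in the symplectic case. Its degree is~$\dim\bV$ in the hermitian case and~$2\lfloor\dim\bV/2\rfloor$ otherwise. The product is over the monic irreducible~$Q\in k_D[X]$ which are self-dual, or conjugate-self-dual in the hermitian case. There are integers~$m_Q,r_Q\ge0$ as follows.
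\begin{enumerate}
\item[(a)] If~$\bV$ is hermitian or~$Q\ne X\pm1$, then~$a_Q=m_Q(m_Q+1)/2$. We put~$f_Q=(m_Q+\frac12)\deg Q$.
\item[(b)] Otherwise~$a_Q=\lfloor r_Q^2/2\rfloor$, and we put~$f_Q=r_Q$. If~$\bV$ is quadratic then~$r_Q\equiv\dim\bV\pmod2$. If it is symplectic then~$r_{X-1}$ is odd and~$r_{X+1}$ is even.
\end{enumerate}
For~$p=2$, all mention of~$X+1$ is to be ignored.

Let~$\sigma$ be the cuspidal representation of~$\GL_n(k_D)$ with polynomial~$Q$, and induce~$\sigma\otimes\tau$ to the connected group of the sum of~$\bV$ and~$n$ hyperbolic planes. The result is irreducible if~$f_Q=0$. Otherwise it has two components, whose dimensions have ratio~$q_D^{f_Q}$.

Every finitely supported family~$(m_Q,r_Q)$ with the stated parities occurs, for a uniquely determined group. It determines~$\tau$ up to conjugation by isometries, with one exception. If~$p$ is odd,~$\dim\bV$ is even and~$r_{X-1}r_{X+1}\ne0$, then there are two such~$\tau$, exchanged by a similitude with non-square multiplier. For~$\bV\ne0$ quadratic,~$\tau$ is stable under the full orthogonal group if and only if some~$r_Q$ is non-zero.

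For odd~$p$ these facts are in~\cite[\S7]{LS}, where~$r_Q$ appears as~$2m_\pm$ or~$2m_\pm+1$. For~$p=2$ all the groups have connected centre, so the facts are given directly by~\cite[\S\S7--9]{L77}, \cite[Theorem~8.6]{L84} and the tables of~\cite{LCBMS}.

\medskip

Now let~$\pi$ be a depth zero irreducible cuspidal representation of~$\G$. By~\cite{MP}, with Clifford theory in type~O, we have $\pi=\cind_\J^\G\lambda$ for a vertex~$\alpha$, unique up to conjugacy, and the irreducible representation~$\lambda=\pi^{\J^1}$. The restriction of~$\lambda$ to~$\J^\circ$ is a sum of conjugates of a cuspidal representation~$\tau_0\otimes\tau_1$. We call the numbers~$m_Q^{(j)},r_Q^{(j)},f_Q^{(j)}$ attached to~$\tau_j$ the \emph{invariants} of~$\pi$.

\medskip

For an irreducible cuspidal representation~$\rho$ of~$\GL_n(D)$, let~$\vphi_\rho$ be its parameter under the Jacquet--Langlands and Langlands correspondences. We call~$\rho$ \emph{self-dual} if it is equivalent to~$g\mapsto\rho(g^{*-1})$. This means that~$\vphi_\rho$ is (conjugate-)self-dual (see~\cite{MS} for quaternions), and the \emph{sign of}~$\rho$ is then that of~$\vphi_\rho$.

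In depth zero these correspondences are explicit~\cite{BH}, and give the following. Let~$\rho$ be self-dual of depth zero, and let~$\rho^1$ be its space of vectors fixed by the first congruence subgroup of~$\GL_n(\oo)$. Then~$\rho^1$ is the sum of the distinct $\mathrm{Gal}(k_D/k_F)$-conjugates of a cuspidal representation~$\sigma$ of~$\GL_n(k_D)$. The product of their polynomials is an irreducible $k_F/k_0$-self-dual polynomial~$P\in k_F[X]$. Each such~$P$ comes from exactly two self-dual representations, namely~$\rho$ and
\[
\rho'=\rho\nu^{s_1},\qquad\text{where }q^{s_1\deg P}=-1 .
\]
We call~$P$ and~$\rho$ \emph{quadratic} if~$k_F=k_0$ and~$P=X\pm1$, and \emph{ordinary} otherwise.
\begin{itemize}
\item If~$\rho$ is quadratic, then~$n=1$ and~$\rho=\phi_\rho\circ\Nrd$ for a character~$\phi_\rho$ of~$F^\times$. We have~$\vphi_\rho=\phi_\rho$ if~$D=F$, and~$\vphi_\rho=\phi_\rho\otimes\st_2$ if~$D\ne F$.
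\item If~$\rho$ is ordinary, then~$\phi_\rho:=\vphi_\rho$ is an irreducible representation of~$W_F$, induced from a tame character of the unramified extension of degree~$\deg P$.
\end{itemize}
The space~$\rho^1$ is irreducible unless~$D\ne F$ and~$\rho$ is ordinary. In that case~$\rho^1=\sigma\oplus\sigma'$ and~$P=QQ'$ has degree~$2n$. A root~$\zeta$ of~$P$ satisfies~$\zeta^{q^n}=\zeta^{-1}$. Hence, for odd~$n$, the factors~$Q,Q'$ are conjugate-self-dual and dual to each other. For even~$n$, they are self-dual and conjugate-dual to each other.

\section{Reducibility of parabolic induction}\label{S.red}

In this section,~$\pi$ and~$\rho$ are unitary irreducible cuspidal representations of any depth. Put $I(s)=\Ind_\P^{\G_n}\rho\nu^s\otimes\pi$. The Plancherel measure~$\mu(s)=\mu(s,\rho\otimes\pi)$ is the inverse of the composite of the standard intertwining operators from~$\P$ to its opposite and back~\cite{Wa}. It is unchanged if we replace~$\G$ by~$\G^\circ$ and~$\pi$ by a component of its restriction.

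If~$\rho$ is self-dual, choose a unitary operator~$A$ with $A\rho(g^{*-1})=\rho(g)A$ and $A^2=\rho(\e)$, and define $\Mm(s):I(s)\to I(-s)$ by
\begin{equation}\label{eq:M}
\Mm(s)f(g)=A\int_\U f(w^{-1}ug)\,du .
\end{equation}
Then $\Mm(-s)\Mm(s)=\mu(s)^{-1}$. By~\cite{Si}, the divisor of~$\mu$ on the real line is that of $s^2/(s^2-s_\pi(\rho)^2)$, for some~$s_\pi(\rho)\ge0$. This is the reducibility point, with the conventions of~\cite[\S4]{LS}.

Let~$r$ be~$\wedge^2$ if the dual group is orthogonal,~$\mathrm{Sym}^2$ if it is symplectic, and the Asai representation of sign~$(-1)^N$ in type~U. Thus, for self-dual~$\rho$, the representation~$r\circ\vphi_\rho$ contains the trivial one if and only if the signs of~$\rho$ and~$\G$ differ. Langlands' formula for~$\mu$ is
\[
\Gamma(s,\rho,\vphi)=\gamma(s,\vphi_\rho\otimes\vphi^\vee)\,\gamma(-s,\vphi_\rho^\vee\otimes\vphi)\,\gamma(2s,r\circ\vphi_\rho)\,\gamma(-2s,r\circ\vphi_\rho^\vee).
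\]
Let~$\vphi$ be an $N$-dimensional representation of~$W_F\times\SL_2(\CC)$, of determinant~$\chi_V$ if the dual group is orthogonal. We call it \emph{compatible} with~$\pi$ if~$\mu(s,\rho\otimes\pi)$ and~$\Gamma(s,\rho,\vphi)$ have the same divisor for all~$\rho$. This depends only on the semisimplification~$\vphi^{\rm ss}$, in which each~$\st_k$ is replaced by $\nu^{(k-1)/2}\oplus\dots\oplus\nu^{(1-k)/2}$.

The following is proved by a well-known method; compare~\cite{MS,Mo1,GL}.

\begin{proposition}\label{prop:global}
There is a representation compatible with~$\pi$. In characteristic~$p$, the Genestier--Lafforgue parameter of~$\pi$ is one.
\end{proposition}

\begin{proof}
Choose a global field, algebra and space whose completions at a place~$v$ are~$F_0$,~$D$ and~$V$. Let~$E$ be the centre of the global algebra. By~\cite[Appendice~1]{He1}, a component of~$\pi|_{\G^\circ}$ occurs at~$v$ in a cuspidal automorphic representation~$\Pi$. There is an isobaric automorphic representation~$\Psi$ of~$\GL_N$ over~$E$ whose Satake parameters match those of~$\Pi$ almost everywhere. Over number fields this is the main theorem of~\cite{Shin}, and over function fields it follows from~\cite[\S12]{VLaf} and~\cite{LLaf}.

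Let~$\vphi$ be the semisimplified parameter of~$\Psi_v$. It has the required determinant, since the central character of~$\Psi$ is determined by the Satake parameters. In characteristic~$p$ it is the parameter of~\cite{GeL}, by the local-global compatibility proved there.

Globalize~$\rho$ in the same way to a representation~$R$ which is also cuspidal at a place where the algebra splits. Its Jacquet--Langlands transfer~\cite{BRe,BRo} is cuspidal, with parameter~$\vphi_\rho$ at~$v$. Let~$S$ be a finite set of places containing~$v$, another finite place and the infinite places, outside which all the data are unramified and match.

Twist~$R$ by a unitary Hecke character~$\chi$ of~$E$ which is trivial at~$v$ and unramified outside~$S$. The restriction of~$\chi$ to the principal units at the other finite places of~$S$ can be prescribed. We choose it so that~$\chi$ and~$a\mapsto\chi(a\bar a)$ are highly ramified there.

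Now compare the functional equation of the global intertwining operator~\cite[IV.1.10]{MW} with those of the two global $L$-functions. For the second we use~\cite{Sh,He2} over number fields, and the Galois representation of~\cite{LLaf} over function fields. By the Gindikin--Karpelevich formula, $\prod_{u\in S}\mu_u/\Gamma_u$ has no zeros or poles.

At a finite place~$u\ne v$ of~$S$, the $L$-factors in~$\Gamma_u$ are trivial. Also~$\mu_u$ is a product of rank one factors attached to the cuspidal support~\cite[IV.3]{Wa}. By the choice of~$\chi$, none of the corresponding reflections fixes the inertial class, so~$\mu_u$ has no zeros or poles either. The divisors at the infinite places lie in a horizontal strip, while the divisor at~$v$ is invariant under a vertical translation. Hence the divisor at~$v$ is zero.
\end{proof}

\section{Reduction to the finite case}\label{S.finite}

From now on~$\pi=\cind_\J^\G\lambda$ and~$\rho$ have depth zero, and~$\rho$ is self-dual with polynomial~$P$. For~$j\in\ZZ$, let~$\Omega_j$ be the set of~$u(x,y)\in\U_j$ with~$y\in\varpi^j\GL_n(\oo)$. For such an element,~\eqref{eq:norm} shows that~$1+xy^{-1}x^*\in\J$. We may therefore define operators on~$W=\rho^1\otimes\lambda$ by
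\[
\Phi(u)=\rho(y)A\otimes\lambda(1+xy^{-1}x^*),\qquad
B_j=(\U_j:\U_{j+1})^{-1/2}\sum_{u\in\Omega_j/\U_{j+1}}\Phi(u).
\]
That~$\Phi$ is constant on cosets of~$\U_{j+1}$ is checked in the next proof.

Normalize the Haar measure by $\mathrm{vol}(\U_0)\mathrm{vol}(\U_1)=1$. Fix~$\xi\in W$, and let~$f_i\in I(s)$ be the function supported on~$\P\bU_i$ and equal to~$\xi$ on~$\bU_i$.

\begin{lemma}\label{lem:series}
For~$\mathrm{Re}(s)$ large we have $\Mm(s)f_0(1)=a(s)\xi$, where
\[
a(s)=\sum_{j\le0}B_j\,\nu(\varpi1_n)^{-js}.
\]
After meromorphic continuation, $\mu(s)^{-1}=1+a(-s)a(s)$.
\end{lemma}

\begin{proof}
Let~$\M^1$ be the pro-unipotent radical of~$\GL_n(\oo)\times\J^\circ$. Then $\K(j)=\U_j\M^1\bU_{1-j}$ is the pro-unipotent radical of the parahoric subgroup of~$\alpha_{j-1/2}$. By~\cite[Proposition~6.7]{MP}, the space~$I(s)^{\K(j)}$ is isomorphic to the space of $\M^1$-invariants in the Jacquet module. By the geometric lemma, its dimension is at most~$2\dim W$. The invariant functions supported on~$\P\bU_{1-j}$, and those supported on~$\P w^{-1}\U_j$, each form a copy of~$W$. So these span~$I(s)^{\K(j)}$.

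Put~$f=f_{-j}-f_{1-j}$. It is invariant under~$\U_{j+1}$ and~$\M^1\bU_{1-j}$, and vanishes on~$\U$. Its average over~$\U_j$ is therefore $\K(j)$-invariant and vanishes at~$1$, so is supported on~$\P w^{-1}\U_j$. Hence
\[
\Mm(s)f(1)=A\int_{\U_j}f(w^{-1}u)\,du .
\]
By~\eqref{eq:bruhat}, the integrand vanishes outside~$\Omega_j$. On~$\Omega_j$ we have
\[
Af(w^{-1}u)=\Delta^{-j/2}\nu(\varpi1_n)^{-js}\,\Phi(u)\xi,
\]
where~$\Delta$ is the modulus of~$m(\varpi,1)$ on~$\U$. In particular~$\Phi$ is $\U_{j+1}$-invariant.

Since~$m(\varpi,1)$ conjugates~$\U_j$ to~$\U_{j+2}$, we have $\mathrm{vol}(\U_j)\mathrm{vol}(\U_{j+1})=\Delta^j$. Thus $\Mm(s)f(1)=\nu(\varpi1_n)^{-js}B_j\xi$. We sum over~$j\le0$. As $\Mm(s)f_i(1)\to0$ when~$i\to\infty$, by dominated convergence, the first assertion follows.

The function~$\Mm(s)f_0$ is $\K(1)$-invariant. Its value at~$1$ is~$a(s)\xi$ and, since~$w^2=m(\e,1)$, its value at~$w^{-1}$ is~$\mathrm{vol}(\U_0)A\rho(\e)\xi$. Split it into its parts on~$\P\bU_0$ and on~$\P w^{-1}\U_1$, apply~$\Mm(-s)$ and evaluate at~$1$. We obtain
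\[
a(-s)a(s)\xi+\mathrm{vol}(\U_0)\mathrm{vol}(\U_1)A^2\rho(\e)\xi=(a(-s)a(s)+1)\xi .\qedhere
\]
\end{proof}

Conjugation by~$m(g,\gamma)$ sends~$u(x,y)$ to~$u(\gamma xg^*,gyg^*)$. Hence~$B_j$ commutes with~$\GL_n(\oo)\times\J$, and $B_{j+2}=\rho(\varpi)B_j\rho(\varpi)^{-1}$. From $u(x,y)^{-1}=u(-x,\e y^*)$ we get~$\Phi(u^{-1})=\Phi(u)^{-1}$, so~$B_j$ is self-adjoint. It therefore acts on~$\sigma\otimes\lambda$ by a real scalar~$b_j(\sigma)$. We define a pair~$(b,b')$ as follows.
\begin{itemize}
\item If~$\rho^1=\sigma$, then~$b_j(\sigma)$ has period two in~$j$. We put $(b,b')=(b_0(\sigma),b_1(\sigma))$.
\item If~$\rho^1=\sigma\oplus\sigma'$, then~$b_{j+2}(\sigma)=b_j(\sigma')$. For~$j\equiv n\pmod2$, the operators~$\rho(y)A$ exchange~$\sigma$ and~$\sigma'$, by the end of Section~\ref{S.cusp}, so~$B_j=0$. We put $(b,b')=(b_j(\sigma),b_j(\sigma'))$, where~$j\in\{0,1\}$ and~$j\not\equiv n\pmod 2$.
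\end{itemize}
Define~$t,t'\ge0$ by $|b|=q^{t\deg P}-q^{-t\deg P}$, and likewise for~$b'$.

\begin{proposition}\label{prop:mu}
We have $\{s_\pi(\rho),s_\pi(\rho')\}=\{t+t',|t-t'|\}$. Moreover~$s_\pi(\rho)=t+t'$ if and only if~$bb'\ge0$.
\end{proposition}

\begin{proof}
Put~$Y=q^{-s\deg P}$. On~$\sigma\otimes\lambda$ the series~$a(s)$ sums to $(b+b'Y)/(1-Y^2)$ or to $Y^{1/2}(b'+bY)/(1-Y^2)$. Writing~$b=2\sinh\theta$ and~$b'=2\sinh\theta'$, we get
\[
\mu(s)^{-1}=\frac{\bigl(2\cosh(\theta+\theta')-Y-Y^{-1}\bigr)\bigl(2\cosh(\theta-\theta')+Y+Y^{-1}\bigr)}{(1-Y^2)(1-Y^{-2})}.
\]
So $s_\pi(\rho)=|\theta+\theta'|/(\deg P\log q)$. Passing to~$\rho'$ replaces~$Y$ by~$-Y$.
\end{proof}

\section{Computation of parameters}\label{S.par}

Let~$j\in\{0,1\}$, and let~$\sigma\subset\rho^1$ be a component stable under~$\rho(\varpi^j)A$, with polynomial~$Q$. Let~$b_j^0(\sigma)$ be the analogue of~$b_j(\sigma)$ for the zero space. It is the sum of the terms with~$x=0$, normalized by~$(\Z_j:\Z_{j+1})^{-1/2}$, and makes sense in type~O too.

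\subsection{Absolute values}

\begin{lemma}\label{lem:abs}
We have $|b_j(\sigma)|=q_D^{f/2}-q_D^{-f/2}$, where~$f=f_Q^{(j)}$. The same holds for~$b_j^0(\sigma)$, with the invariants of the zero space.
\end{lemma}

\begin{proof}
If~$\Omega_j$ is empty then~$n=1$ and~$\bV_j$ is the zero quadratic space, so both sides vanish. Otherwise, for~$u\in\Omega_j$ put $w(u)=w\,m(y^{*-1},1+xy^{-1}x^*)$. By~\eqref{eq:bruhat} we have $u\in\bU_{-j}\,w(u)\,\bU_{-j}$, so~$w(u)\in\K_j$. In the reductive quotient of~$\K_j$, the set~$\Omega_j/\U_{j+1}$ is thus the part of~$\U_j/\U_{j+1}$ lying in the big cell of the opposite parabolic subgroup, and~$w(u)$ is the middle Bruhat component of~$u$.

Fix~$u_0\in\Omega_j$. Then~$B_j$ is the unitary operator~$\Phi(u_0)$ composed with
\[
(\U_j:\U_{j+1})^{-1/2}\sum_u(\rho\otimes\lambda)\bigl(w(u_0)^{-1}w(u)\bigr).
\]
This sum preserves each irreducible summand~$\sigma\otimes\tau_0\otimes\tau_1$ for~$\GL_n(\oo)\times\J^\circ$, and intertwines it with its conjugate by~$w(u_0)$.

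If the two are inequivalent, the sum is zero. The finite induced representation is then irreducible, so~$f=0$. If they are equivalent, the sum is a unitary operator times the coefficient~$c$ in the relation~$T^2=cT+1$ of the normalized standard generator of the finite Hecke algebra~\cite{HL}. As~$T$ has trace zero, the ratio of its eigenvalues is, up to sign, the ratio~$q_D^f$ of the dimensions of the two components. Hence $|c|=q_D^{f/2}-q_D^{-f/2}$.
\end{proof}

\subsection{A congruence}

\begin{proposition}\label{prop:sign}
If~$\bV_j$ is hermitian or~$Q\ne X\pm1$, then
\[
\sgn b_j(\sigma)=(-1)^{m+d_j}\sgn b_j^0(\sigma),\qquad\text{where }m=m_Q^{(j)} .
\]
\end{proposition}

\begin{proof}
Put~$R=q_D^{n/2}$. This is an integer, since~$q_D$ is a square or~$n$ is even. Let~$S$ be the scalar by which~$\sum\Phi(u)$ acts on~$\sigma\otimes\lambda$, the sum being over~$\Omega_j/\U_{j+1}$. Let~$S_0$ be the contribution of~$\Z_j/\Z_{j+1}$. By Lemma~\ref{lem:abs},~$S_0$ is~$\pm(R-1)$ times a half-integral power of~$p$. With~\eqref{eq:exact}, the same lemma gives
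\begin{equation}\label{eq:ratio}
\frac S{S_0}=\iota\,R^{d_j-m}\,\frac{R^{2m+1}-1}{R-1},\qquad\iota=\sgn\bigl(b_j(\sigma)b_j^0(\sigma)\bigr).
\end{equation}

The group~$\GL_n(k_D)$ acts by conjugation on the set~$\mathscr X$ of terms outside~$\Z_j/\Z_{j+1}$. On the last term of~\eqref{eq:exact} it acts as on a sum of copies of~$k_D^n$. So the stabilizer of each point of~$\mathscr X$ fixes a non-zero vector, and there is an equivariant map $\mathscr X\to k_D^n\setminus\{0\}$.

Let~$C$ be the sum of the operators~$\Phi(u)$ on~$\sigma\otimes\lambda$ over one fibre of this map. It commutes with a mirabolic subgroup. A cuspidal representation of~$\GL_n(k_D)$ remains irreducible on a mirabolic subgroup, so~$C\in1\otimes\mathrm{End}(\lambda)$. The sums over the other fibres are conjugates of~$C$ under~$\GL_n(k_D)$, hence are equal to~$C$. Therefore
\[
S-S_0=(R^2-1)\,C .
\]
Thus~$C$ is a scalar. The central character of~$\rho$ has finite order, so the operators~$\Phi(u)$ generate a finite group, and~$C$ is an algebraic integer.

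It follows that~$S/S_0\equiv1$ modulo~$R+1$ in~$\ZZ[1/p]$. On the other hand,~\eqref{eq:ratio} gives $S/S_0\equiv\iota(-1)^{d_j-m}$. Since~$R+1\ge3$ is prime to~$p$, this determines~$\iota$.
\end{proof}

\subsection{The Siegel case}

Let~$(b^0,b'^0)$ be the analogue of~$(b,b')$ for the zero space.

\begin{lemma}\label{lem:siegel}
Let~$\rho$ be ordinary. Then~$b^0b'^0>0$ if and only if~$\vphi_\rho$ is symplectic, when~$F=F_0$, or conjugate-orthogonal, when~$F\ne F_0$.
\end{lemma}

\begin{proof}
Suppose first that~$F/F_0$ is not ramified. Let~$\varpi_0$ be a uniformizer of~$F_0$. Then~$y\mapsto\varpi_0y$ is a bijection from~$\Z_j$ to~$\Z_{j+\val\varpi_0}$, so
\[
b'^0=\rho(\varpi_0)\,b^0=\det\vphi_\rho(\varpi_0)\,b^0 .
\]
If~$F=F_0$, then~$\vphi_\rho$ is induced from a character~$\theta$ of an unramified extension of even degree. It is symplectic exactly when~$\theta(\varpi_0)=-1$, and $\det\vphi_\rho(\varpi_0)=-\theta(\varpi_0)$. If~$F/F_0$ is unramified quadratic, then~$\vphi_\rho$ has odd dimension. Its sign is therefore that of its determinant, which is~$\det\vphi_\rho(\varpi_0)$.

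In the ramified case, apply Propositions~\ref{prop:mu} and~\ref{prop:global} with~$V=0$. They show that~$b^0b'^0>0$ if and only if the reducibility point is~$\frac12$, that is, if and only if the Asai $L$-function of~$\vphi_\rho$ has a pole at~$0$.
\end{proof}

\section{Synthesis}\label{S.syn}

\subsection{Reducibility points}

By Lemma~\ref{lem:abs}, the pair~$(t,t')$ is as follows. For ordinary~$P$ it is $\bigl(\frac{2m+1}4,\frac{2m'+1}4\bigr)$, where
\[
(m,m')=\begin{cases}(m_P^{(0)},m_P^{(1)})&\text{if }D=F,\\
(m_Q^{(j)},m_{Q'}^{(j)})&\text{if }D\ne F,\ P=QQ',\ j\not\equiv\deg Q\pmod2.\end{cases}
\]
For quadratic~$P$ it is
\[
(t,t')=\begin{cases}(\frac12r_P^{(0)},\frac12r_P^{(1)})&\text{if }D=F,\\
(m_P^{(0)}+\frac12,r_P^{(1)})&\text{if }D\ne F.\end{cases}
\]

\begin{theorem}\label{thm:points}
\begin{enumerate}
\item Let~$\rho$ be ordinary. Exactly one of~$\frac12(m+m'+1)$ and~$\frac12|m-m'|$ is an integer. Then~$s_\pi(\rho)$ is this number if~$\rho$ has the sign of~$\G$, and is the other number otherwise.
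\item Let~$\rho$ be quadratic and, for~$j=0,1$, put
\[
g_j=\sum_{u(x,y)\in\Omega_j/\U_{j+1}}\rho(y)\tr\lambda(1+xy^{-1}x^*).
\]
Then~$\rho(\e)g_0g_1$ is real, and vanishes exactly when~$tt'=0$. We have $s_\pi(\rho)=t+t'$ if it is positive, and~$s_\pi(\rho)=|t-t'|$ otherwise.
\end{enumerate}
\end{theorem}

In~(ii) we have~$n=1$, so only the character of~$\lambda$ at quasi-reflections and transvections is needed.

\begin{proof}
In~(ii),~$b$ and~$b'$ are positive multiples of~$Ag_0$ and~$Ag_1$, and~$A^2=\rho(\e)$. So this is Proposition~\ref{prop:mu}.

In~(i), Proposition~\ref{prop:sign} gives
\[
\sgn(bb')=(-1)^{m+m'}\cdot(-1)^d\sgn(b^0b'^0),
\]
where~$d=\dim V$ if~$D=F$, and~$d=2d_j$ otherwise. By Lemma~\ref{lem:siegel}, the factor $(-1)^d\sgn(b^0b'^0)$ is~$+1$ exactly when the signs of~$\rho$ and~$\G$ differ. Now apply Proposition~\ref{prop:mu}.
\end{proof}

If~$\rho$ is quadratic and~$D=F$, the parities in Section~\ref{S.cusp} show again that~$s_\pi(\rho)$ is an integer exactly when~$\rho$ has the sign of~$\G$. If~$\rho$ is quadratic and~$D\ne F$, then~$s_\pi(\rho)\in\frac12+\ZZ$.

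\subsection{The parameter}

Writing~$s=s_\pi(\rho)$, put
\[
\Sigma_\rho=\begin{cases}\st_{2s-2}\oplus\st_{2s-6}\oplus\cdots&\text{if $\rho$ is quadratic and }D\ne F,\\
\st_{2s-1}\oplus\st_{2s-3}\oplus\cdots&\text{otherwise,}\end{cases}
\]
where only positive indices occur. The dimensions are~$(4s^2-1)/8$ and~$\lfloor s^2\rfloor$ respectively. We set
\[
\vphi_\pi^{\rm t}=\bigoplus_\rho\phi_\rho\otimes\Sigma_\rho,
\]
the sum being over all self-dual~$\rho$ of depth zero. The \emph{$P$-part} is the sum of the two terms with polynomial~$P$.

\begin{lemma}\label{lem:dim}
The dimension of~$\vphi_\pi^{\rm t}$ is~$N-1$ if~$\G$ is exceptional, and~$N$ otherwise.
\end{lemma}

\begin{proof}
For ordinary~$P$, the $P$-part has dimension $\frac12\bigl(m(m+1)+m'(m'+1)\bigr)\deg P$. For quadratic~$P$, it has dimension
\[
\bigl\lfloor\tfrac12\bigl((r_P^{(0)})^2+(r_P^{(1)})^2\bigr)\bigr\rfloor\ \text{ if }D=F,\qquad
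m_P^{(0)}(m_P^{(0)}+1)+(r_P^{(1)})^2\ \text{ if }D\ne F .
\]
Let~$o$ be the number of odd-dimensional quadratic spaces among~$\bV_0,\bV_1$. Let~$o'$ be the number of quadratic~$P$ for which all the~$r_P^{(j)}$ that are defined are odd. Comparing with the degrees of the characteristic polynomials gives
\[
\dim\vphi_\pi^{\rm t}=[k_D:k_F](\dim V-o)+o' .
\]
We have~$(o,o')=(0,1)$ in types~S and~QS. We have~$(1,0)$ in type~O of odd dimension, and~$(1,1)$ in ramified type~U of odd dimension. In the other unitary cases we have~$(0,0)$.

There remain type~O of even dimension and type~QO. The reductive quotient has the rank of~$\G^\circ$ over the maximal unramified extension, so~$o\ne0$ exactly when~$\chi_V$ is ramified. If~$o=0$ then~$o'=0$. Otherwise~$[k_D:k_F]\,o=2$, and~$o'$ is the number of quadratic polynomials. This is two for odd~$p$, and one for~$p=2$.
\end{proof}

We now define
\[
\vphi_\pi=\begin{cases}\vphi_\pi^{\rm t}\oplus\chi_V\det\vphi_\pi^{\rm t}&\text{if $\G$ is exceptional,}\\
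\vphi_\pi^{\rm t}&\text{otherwise.}\end{cases}
\]
It is a multiplicity-free sum of irreducible representations having the sign of~$\G$.

\begin{proof}[Proof of Theorem~\ref{A}]
Part~(i) is Theorem~\ref{thm:points}. Let~$\vphi$ be compatible with~$\pi$; we show that~$\vphi^{\rm ss}=\vphi_\pi^{\rm ss}$.

Fix a self-dual~$\rho$ of depth zero and put~$s=s_\pi(\rho)$. For real~$x$, let~$c_x$ be the multiplicity of~$\phi_\rho\nu^x$ in~$\vphi^{\rm ss}$. Put~$c=\sum c_xz^x$ and~$[x]=z^x+z^{-x}$, and record divisors on the real line in the same way. Then~$\mu$ has divisor~$2-[s]$.

The first two factors of~$\Gamma$ have divisor~$(2-[1])c$, multiplied by~$[\frac12]$ if~$\vphi_\rho=\phi_\rho\otimes\st_2$. The last two have divisor~$0$ if~$s\in\ZZ$, and~$2-[\frac12]$ otherwise. Compatibility therefore determines~$c$. Now the character~$\chi_k=z^{(k-1)/2}+\dots+z^{(1-k)/2}$ of~$\st_k$ satisfies
\[
([1]-2)\chi_k=[\tfrac{k+1}2]-[\tfrac{k-1}2],\qquad
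([1]-2)[\tfrac12]\chi_k=[\tfrac k2+1]-[\tfrac k2-1].
\]
The sum over the components of~$\Sigma_\rho$ telescopes, and shows that~$c$ is the character of~$\Sigma_\rho$.

Thus~$\vphi^{\rm ss}$ contains~$(\vphi_\pi^{\rm t})^{\rm ss}$. By Lemma~\ref{lem:dim}, the complement is zero, or is a character fixed by the determinant. So~$\vphi^{\rm ss}=\vphi_\pi^{\rm ss}$.

By Proposition~\ref{prop:global} such a~$\vphi$ exists, so~$\vphi_\pi$ is itself compatible with~$\pi$. A bounded parameter is determined by its semisimplification, which proves~(ii). The statement in characteristic~$p$ follows from the same proposition. Finally, the endoscopic parameter of a cuspidal representation is bounded. It is compatible with~$\pi$ because it normalizes the intertwining operators~\cite{Ar,Mok,KMSW,Is,CZ}. This proves~(iii).
\end{proof}

\section{$L$-packets and examples}\label{S.pack}

In types~O,~QO and ramified~U, the Kottwitz homomorphism gives a quadratic character~$\kappa$ of~$\G_n^\circ$. It is trivial on parahoric subgroups, and restricts to~$\omega\circ\Nrd$ on~$\GL_n(D)$. Twisting induced representations by~$\kappa$, we see that~$\pi\kappa$ has the same invariants as~$\pi$ and that
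\begin{equation}\label{eq:kappa}
\vphi_{\pi\kappa}=\vphi_\pi\otimes\omega .
\end{equation}
Here~$\pi$ is regarded as a representation of~$\G^\circ$. When~$k_F=k_0$, ordinary polynomials have even degree, so the twist by~$\omega$ leaves their parts unchanged.

\subsection{Residual characteristic two}

Let~$F_0$ be a finite extension of~$\QQ_2$ and let~$D=F$. We consider representations of~$\G^\circ$ up to conjugation by~$\G$.

We first fix the base point. Let~$V^*$ be the space of the same dimension as~$V$ which is a sum of hyperbolic planes and one of the following:
\begin{itemize}
\item zero, in type~S and in type~U of even dimension;
\item $F$ with the form~$z^2$, in type~O of odd dimension, where we scale~$V$ to have the discriminant of~$V^*$;
\item the quadratic \'etale algebra of~$\chi_V$ with its norm form, in type~O of even dimension;
\item $F$ with $h(z,z')=\bar z\delta z'$, in type~U of odd dimension, where~$\bar\delta=-\delta$ and~$\delta$ is a unit if~$F/F_0$ is unramified.
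\end{itemize}
We use the Whittaker datum given by the standard pinning (for a Witt basis and the vector~$1$ of the last summand) and by a character~$\psi$ of~$F_0$ whose conductor is the maximal ideal. Write~$\Sw$ for the Swan conductor, and put
\[
j_0=\begin{cases}\Sw(\chi_V)&\text{in type O of even dimension,}\\
1&\text{in ramified type U of odd dimension,}\\0&\text{otherwise.}\end{cases}
\]

Let~$\pi$ be cuspidal, with parameter~$\vphi$ and character~$\eta_\pi$ of the component group. Let~$z_{\phi,k}$ act as~$-1$ on the summand~$\phi\otimes\st_k$ of~$\vphi$ and trivially on the others. If the dual group is orthogonal,~$\eta_\pi$ is defined only on the products of determinant one, and we extend it in any way. We use the following known results~\cite{Ar,Mok,KMSW,Is,CZ,AGIKMS}.

\smallskip
(E1) The pair~$(\vphi,\eta_\pi)$ determines~$V$, among the pure inner forms of~$V^*$, and determines~$\pi$. Outside type~S, we have~$\eta_\pi(-1)=1$ if and only if~$V\simeq V^*$.

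\smallskip
(E2) (M\oe glin~\cite{Mo2}.) If~$\phi\otimes\st_k$ occurs and~$k>2$, then so does~$\phi\otimes\st_{k-2}$, and $\eta_\pi(z_{\phi,k}z_{\phi,k-2})=-1$. If~$\phi\otimes\st_2$ occurs then~$\eta_\pi(z_{\phi,2})=-1$.

\smallskip
(E3) (The local intertwining relation; see~\cite{GI,AG,CZ} for explicit formulae.) Let~$\rho$ be self-dual with~$s_\pi(\rho)>0$. Let~$\tilde w=w\,m(cw_n,1)$, where~$w_n$ is antidiagonal with alternating entries~$\pm1$. Here~$c=1$, except that~$c=\delta^{\pm1}$ in type~U of odd dimension. Define~$\widetilde\Mm(s)$ as in~\eqref{eq:M}, using~$\tilde w$ and the operator~$\tilde A_\rho$ which preserves the $\psi\circ\tr_{F/F_0}$-Whittaker functional of~$\rho$. Put $\Theta=\Ind_{F/F_0}(\vphi_\rho\otimes\vphi^\vee)$ and~$\Theta'=r\circ\vphi_\rho$. Then the value~$R_\rho$ at~$s=0$ of
\[
\epsilon(s,\Theta,\psi)\,\epsilon(2s,\Theta',\psi)\,\frac{L(1+s,\Theta)L(1+2s,\Theta')}{L(s,\Theta)L(2s,\Theta')}\,\widetilde\Mm(s)
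\]
is the scalar~$C\eta_\pi(z_{\vphi_\rho,1})$ if~$\rho$ has the sign of~$\G$, and~$C$ otherwise. The non-zero constant~$C$ depends only on~$n$ and~$\pi$.

\smallskip
Reading~$\eta_\pi$ from the intertwining relation on a larger group is a standard device; see for instance~\cite{At}. Comparing~$\rho$ with~$\rho'$ removes both~$C$ and the root numbers. For a polynomial~$P$, let~$z_P$ act as~$-1$ on the largest summand~$\phi_\rho\otimes\st_k$ and on the largest summand~$\phi_{\rho'}\otimes\st_{k'}$, omitting those which do not exist.

\begin{proposition}\label{prop:label}
Let~$\pi$ have depth zero. For every~$P$ with~$f_P^{(0)}\ne f_P^{(1)}$, we have
\begin{equation}\label{eq:label}
\eta_\pi(z_P)=(-1)^{j_0}\sgn\bigl(f_P^{(0)}-f_P^{(1)}\bigr).
\end{equation}
These values and~{\rm(E2)} determine~$\eta_\pi$, except when~$\G$ is exceptional or of ramified type~{\rm U} of odd dimension. In those cases, they determine it together with~$\eta_\pi(-1)$.
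\end{proposition}

\begin{proof}
The hypothesis means that~$t\ne t'$, so~$s_\pi(\rho)$ and~$s_\pi(\rho')$ are both positive. We compute the sign of~$R_{\rho'}/R_\rho$ by applying the operators to~$f_0$, evaluating at~$1$ and letting~$s$ decrease to~$0$. Let~$l$ be the Swan conductor of the quadratic character of~$F/F_0$, with~$l=0$ if~$F=F_0$.

\emph{The operators.} For real~$s$, the operator~$\widetilde\Mm(s)$ is a positive multiple of~\eqref{eq:M} with~$A$ replaced by $A_\rho=\tilde A_\rho\,\rho(cw_n)^{-1}$. Realize~$\rho$ and~$\rho'=\rho\nu^{s_1}$ on the same space, with the same Whittaker functional~$\mathscr W$. On~$\rho^1$, the operators~$\tilde A_{\rho'}$ and~$\tilde A_\rho$ are proportional, by Schur's lemma.

The character~$\psi\circ\tr_{F/F_0}$ has conductor~$\pp^{1-l}$. So~$\mathscr W\circ\rho(g)$ is non-zero on~$\rho^1$ for a diagonal~$g$ with $\val\det g=\pm l\,n(n-1)/2$. We have
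\[
\mathscr W\circ\rho(g)\tilde A_\rho=\mathscr W\circ\rho(\tilde w^{-1}g\tilde w),
\]
and likewise for~$\rho'$. The factor of proportionality is therefore $\nu(g)^{-2s_1}=(-1)^{l(n-1)}$. Hence $A_{\rho'}=(-1)^{\val c+l(n-1)}A_\rho$ on~$\rho^1$.

Also~$\rho'(y)=(-1)^j\rho(y)$ on~$\Omega_j$. By Lemma~\ref{lem:series}, the ratio of the two residues at~$s=0$ is a positive multiple of
\[
(-1)^{\val c+l(n-1)}\,\frac{b-b'}{b+b'},
\]
and the fraction has the sign of~$f_P^{(0)}-f_P^{(1)}$.

\emph{The normalizing factors.} As~$\Theta,\Theta'$ are bounded and self-dual, their $L$-factors are positive for~$s>0$. Let~$\ell$ be the number of summands of the $P$-part of~$\vphi_\pi$. Let~$\ell'$ be the number of representations among~$\rho,\rho'$ whose sign differs from that of~$\G$. Then $L(s,\Theta)^{-1}L(2s,\Theta')^{-1}$ has degree~$\ell+\ell'$ in~$Y=q^{-ns}$. By our choice of~$\psi$, the product of the $\epsilon$-factors is therefore a constant times
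\[
Y^{k-\ell-\ell'},\qquad k=(\Sw\Theta+2\Sw\Theta')/n .
\]
Passing to~$\rho'$ replaces~$Y$ by~$-Y$.

We claim that $k+\val c+l(n-1)\equiv j_0\pmod2$. If~$\G$ is exceptional, then $\Sw\Theta=n\Sw\chi_V$ and~$\Theta'$ is tame, so this holds. In ramified type~U we have~$\Sw\Theta=nNl$ and $\Sw\Theta'=l\,n(n\pm1)/2$, so the sum is congruent to~$Nl+\val c$. The element~$\varpi-\bar\varpi$ generates the different, so~$\val\delta\equiv l+1$, and the claim follows. In the other cases all terms are zero.

Altogether, $R_{\rho'}/R_\rho$ has sign $(-1)^{j_0+\ell+\ell'}\sgn(f_P^{(0)}-f_P^{(1)})$. By~(E2) and~(E3) it equals~$(-1)^{\ell+\ell'}\eta_\pi(z_P)$. This proves~\eqref{eq:label}.

For ordinary~$P$, summands with odd~$k$ occur only if~$t\ne t'$, and then for only one of~$\rho,\rho'$. So~\eqref{eq:label} and~(E2) give all values of~$\eta_\pi$ on the $P$-part. There is at most one quadratic polynomial, since~$p=2$. On its part we obtain the values on all elements of determinant one.

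This suffices unless the component group contains an element of determinant~$-1$ on that part. That happens only in the two cases listed. There the part has odd dimension, so~$-1$ is such an element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
It remains to show that a cuspidal~$\pi$ with almost tame parameter~$\vphi$ has depth zero. By~(E2) and the divisor computation in the proof of Theorem~\ref{A}, the tame part of~$\vphi$ is $\bigoplus\phi_\rho\otimes\Sigma_\rho$. For each~$P$, put~$s=s_\pi(\rho)$ and~$s'=s_\pi(\rho')$, and set
\[
\{t,t'\}=\{\tfrac12(s+s'),\tfrac12|s-s'|\}.
\]
Order each pair so that~\eqref{eq:label} holds for~$\eta_\pi$. This defines a family of invariants.

We check the parities for the quadratic polynomial. If~$\G$ has sign~$+1$, then~$2t$ and~$2t'$ have the parity of the dimension of the tame part of~$\vphi$, as required. If~$\G$ has sign~$-1$, then~$j_0=0$ and, by~(E2), $\eta_\pi(z_P)=(-1)^{s+s'-1}$. Hence~$2t$ is odd and~$2t'$ is even, again as required.

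So these are the invariants of a depth zero cuspidal representation~$\pi'$ for a space~$V'$ of the same type and dimension. In type~O of odd dimension we may give~$V'$ the discriminant of~$V^*$. In the two special cases of Proposition~\ref{prop:label} we may take~$V'=V$, since all the finite quadratic spaces have odd dimension.

By Theorem~\ref{thm:points}, either~$\vphi_{\pi'}=\vphi$, or~$k_F=k_0$ and~$\vphi_{\pi'}=\vphi\otimes\omega$. In type~S the determinant excludes the second possibility. In the other types we use~\eqref{eq:kappa} to arrange that~$\vphi_{\pi'}=\vphi$. Then~$\eta_{\pi'}=\eta_\pi$ by Proposition~\ref{prop:label}, and~$\pi'=\pi$ by~(E1).
\end{proof}

\begin{example}
Let~$V$ be a six-dimensional quadratic space over~$\QQ_2$ with~$\chi_V$ ramified. There are two classes of vertices with reductive quotient~$\SO_5\times\SO_1$. At each, the unipotent cuspidal representation has two extensions to the stabilizer in~$\SO(V)$. Here $\{r^{(0)}_{X-1},r^{(1)}_{X-1}\}=\{3,1\}$, so the parameters are
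\[
\vphi=\st_3\oplus\st_1\oplus\,\omega\oplus\chi_V\omega\qquad\text{and}\qquad\vphi\otimes\omega .
\]
The extension with parameter~$\vphi$ is the one for which~$g_0g_1>0$ when~$\rho$ is trivial. The two cuspidal representations with parameter~$\vphi$ are distinguished by~\eqref{eq:label}.
\end{example}

\subsection{Quaternionic groups}

Now~$F_0$ is arbitrary and~$D\ne F$. We write~$r_P$ for~$r_P^{(1)}$.

For odd~$p$, let~$\pi^\dagger$ be obtained from~$\pi$ by conjugating~$\lambda$ by a similitude of~$\bV_1$ with non-square multiplier~$a\in k_D^\times$. The substitution~$y\mapsto ay$ shows that this multiplies~$g_1$ by~$\rho(a)$, while~$g_0$ is unchanged. So it twists the $(X+1)$-part of the parameter by~$\omega$, and changes nothing else.

\begin{proof}[Proof of Theorem~\ref{C}]
By construction,~$\vphi_\pi$ has the stated form. Conversely, let~$\vphi$ have that form. It prescribes all the reducibility points, and hence each unordered pair~$\{t,t'\}$.

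For quadratic~$P$, exactly one member of the pair is an integer, so the order is forced. For ordinary~$P$, we have~$m\ne m'$ exactly when the orthogonal representation with polynomial~$P$ occurs in~$\vphi$. So there are~$2^e$ possible families of invariants. We fix one, and show that exactly one representation with these invariants has parameter~$\vphi$.

The dimension of a quadratic $P$-part has the parity of~$r_P$. The dimension and determinant of~$\vphi$ then give the parities required in Section~\ref{S.cusp}. In type~QO, the~$r_P$ are odd exactly when~$\chi_V$ is ramified. So the invariants occur for a space~$V'$ of the same type and dimension. We may take~$V'=V$, except possibly in type~QO with~$\chi_V$ unramified.

Let~$\mathscr R$ be the set of representations for~$V'$ with these invariants. The tame parts of their parameters agree with that of~$\vphi$, up to twisting some quadratic $P$-parts by~$\omega$. Such a twist is non-trivial exactly when~$r_P\ne0$, and it multiplies the determinant by~$\omega^{r_P}$. We count~$\mathscr R$ using Sections~\ref{S.not} and~\ref{S.cusp}.

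In type~QS,~$r_{X-1}$ is odd and~$r_{X+1}$ is even, so the determinant forces the $(X-1)$-part to be that of~$\vphi$. If~$p$ is odd and~$r_{X+1}\ne0$, then~$\mathscr R=\{\pi,\pi^\dagger\}$, and exactly one member has the right $(X+1)$-part. Otherwise~$\mathscr R$ has one element.

In type~QO with the~$r_P$ odd, we have~$\mathscr R=\{\pi,\pi\kappa\}$. The only possible parameters of determinant~$\chi_V$ are~$\vphi$ and~$\vphi\otimes\omega$. These are distinct, and each occurs once by~\eqref{eq:kappa}.

In type~QO with the~$r_P$ even,~$\mathscr R$ has~$2^i$ elements, where~$i$ is the number of non-zero~$r_P$. There are also~$2^i$ possible parameters, and~$\kappa$ and~$\dagger$ permute them transitively. So each occurs once. In particular~$\chi_{V'}=\det\vphi=\chi_V$. Hence~$V'\simeq V$, as spaces of this type are classified by dimension and discriminant.
\end{proof}

The proof describes these~$2^e$ representations. Their invariants are obtained from one another by exchanging~$m_Q^{(j)}$ and~$m_{Q'}^{(j)}$ for some ordinary polynomials~$QQ'$. In particular they are all induced from the same vertex.

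\begin{example}
Let~$\G$ be the non-split inner form of~$\mathrm{Sp}_6$, and take the vertex with reductive quotient~$\mathrm U_3$. Let~$\lambda$ be the unipotent cuspidal representation. For~$P=X-1$ we have~$(t,t')=(\frac52,1)$. For trivial~$\rho$ we have~$g_1>0$, while~$g_0<0$ by Proposition~\ref{prop:sign}. Thus
\[
\vphi_\pi=\mathbf 1\oplus\omega\otimes(\st_5\oplus\st_1).
\]
For odd~$p$, twisting~$\lambda$ by the quadratic character of~$\mathrm U_3$ gives instead
\[
\vphi_\pi=\omega\oplus(\omega_1\oplus\omega_2)\otimes\st_3,
\]
where~$\omega_1,\omega_2$ are the ramified quadratic characters. By M\oe glin's criterion, neither is the parameter of a cuspidal representation of the split $p$-adic group.
\end{example}

\end{document}
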